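# Spectral gap and sharp relaxation rates for the multi-species Kac model with arbitrary masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kac's spectral gap conjecture for a three-dimensional gas of $N$ particles with arbitrary masses, whose collisions conserve momentum and energy. For hard spheres at unit temperature the gap is at least $c\sqrt{m_{\min}}/m_{\max}$, with $c$ independent of $N$ and of the masses. The analogous bound holds for Maxwellian and hard potentials. The estimate is optimal: we determine the order of the gap for every binary mixture, including the Lorentz and Rayleigh gases, and for every mixture whose species have concentrations bounded below. The proof follows the scheme introduced for linearized kinetic systems in [9, 12], where the mono-species gap is combined with a finite-dimensional estimate on the exchange between species.

## 1. Introduction

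We study the relaxation to equilibrium of $N\ge2$ particles with masses $0<m_1\le\dots\le m_N$ undergoing random binary collisions. The velocities $v_k\in\mathbb R^3$ lie on
$$\mathcal S=\Big\{v:\ \sum_k m_kv_k=0,\quad \sum_k m_k|v_k|^2=3(N-1)\Big\},$$
which corresponds to unit temperature. This is a sphere in the kinetic energy metric, and $\sigma$ denotes its uniform probability measure.

A collision between $k$ and $l$ preserves $m_kv_k+m_lv_l$ and replaces $v_k-v_l$ by $|v_k-v_l|\omega$, with $\omega\in\mathbb S^2$. We write $v^{kl,\omega}$ for the new state and $\vartheta$ for the deflection angle. Kac's process is the reversible jump process with Dirichlet form
$$\mathcal E(F)=\frac1{2N}\sum_{k<l}\int_{\mathcal S}\int_{\mathbb S^2}|v_k-v_l|^\gamma\, b_{kl}(\cos\vartheta)\,|F(v^{kl,\omega})-F(v)|^2\,d\omega\,d\sigma, \tag{1}$$
where $d\omega$ has total mass one. We assume throughout that
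$$0\le\gamma<2,\qquad b_{kl}\ge b_->0,\qquad \int_{\mathbb S^2}b_{kl}(\cos\vartheta)(1-\cos\vartheta)\,d\omega\le b_+ .$$
Hard spheres correspond to $\gamma=1$ and constant $b_{kl}$. Kernels without angular cutoff are allowed. The spectral gap is
$$\Delta_N=\inf_F\ \mathcal E(F)/\mathrm{Var}_\sigma F ,$$
and the law of the process converges to $\sigma$ in $L^2$ at this exponential rate. Our aim is to bound $\Delta_N$ uniformly in $N$ and to find how it depends on the masses.

We first recall what is known for identical particles. Kac [14, 15] conjectured that $\Delta_N$ stays bounded away from zero. For one-dimensional velocities and constant rates this was proved by Janvresse [13], and the gap was computed by Carlen, Carvalho and Loss [4] and by Maslen [18]. Three-dimensional collisions with $\gamma=0$ were treated in [4] and by Carlen, Geronimo and Loss [7].

For $\gamma>0$ the rates degenerate and the problem is harder. It was solved by Carlen, Carvalho and Loss, first in dimension one [5] and then for three-dimensional hard spheres [6]. Related energy exchange models were studied by Sasada [19] and by Carlen, Posta and Tóth [8].

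Less is known when the particles differ. Caputo [2] reduced the gap to that of three or four particles and covered small perturbations of the invariant measure. Recently Caputo, Quattropani and Sau [3] treated weighted hypergraphs and inhomogeneous spheres, with one conservation law and rates independent of the state. For mixtures, spectral gaps are available for the linearized kinetic equations: see Daus, Jüngel, Mouhot and Zamponi [9] and Briant and Daus [1] for the Boltzmann system, and Gualdani and Zamponi [12] for the Landau system.

We are not aware of an $N$-uniform bound for (1) with unequal masses, even for two species with a fixed mass ratio. When the ratio is large one expects the temperatures of the species to equilibrate slowly, as predicted by Grad [11]. Our results give this time scale for the particle system.

### 1.1. Main results

Set
$$\beta:=1-\frac\gamma2,\qquad m_*:=\min\Big\{m_N,\ \sum_{k<N}m_k\Big\}\in[m_{N-1},m_N].$$

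**Theorem 1.** *There is $c>0$, depending only on $\gamma$ and $b_-$, such that for every $N\ge2$ and all masses*
$$\Delta_N\ \ge\ c\,\frac{m_1^\beta}{m_*}\ \ge\ c\,\frac{m_1^\beta}{m_N}.$$

The number of different masses is not restricted. In particular Kac's conjecture holds for every mixture, uniformly in its composition.

The plan of the proof comes from [9, 12]. There the mono-species gap is taken as known, and a finite-dimensional computation shows that collisions between species control the differences of their velocities and temperatures. The two estimates are joined by giving the cross collisions a small weight. This last argument is not available for (1), because the cross collisions have operator norm of order $N$. We proceed in four steps.

First, we apply the mono-species gap to suitable linear combinations of the velocities, which behave like identical particles (Lemma 2).

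Second, we estimate the exchange between different masses in a system of three particles (Lemma 3). This produces the sharp power of the mass ratio.

Third, we prove that Poincaré inequalities on two overlapping subspaces give one on their sum, with a loss equal to the inverse square of the angle between them (Lemma 4). This replaces the small weight. For the subspaces we use, the angle is governed by differences of mean velocities, as in [12].

Finally, we use the particles in one dyadic range of masses as a bath for the others, and choose the best range (Lemmas 6 and 7).

The next theorem shows that the result is sharp. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants depending only on $\gamma$ and $b_\pm$.

**Theorem 2.**

(i) *There is $C=C(b_+)$ such that*
$$\Delta_N\le C\,\frac{m_j^\beta}{m_{j+1}}\quad(1\le j\le N-2),\qquad \Delta_N\le C\,\frac{m_{N-1}^\beta}{m_*}.$$

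(ii) *For $N_1\ge1$ particles of mass $m$ and $N_2\ge1$ particles of mass $M\ge m$,*
$$\Delta_N\asymp\frac{m^\beta}{M}\ \text{ if }N_2\ge2,\qquad \Delta_N\asymp\frac{m^\beta}{\min\{M,N_1m\}}\ \text{ if }N_2=1 .$$

(iii) *For $S\ge2$ species with masses $M_1<\dots<M_S$, each containing at least $\max\{2,\theta N\}$ particles,*
$$\Delta_N\asymp\min_{1\le a<S}\frac{M_a^\beta}{M_{a+1}},$$
*where the constant in the lower bound also depends on $\theta$.*

**Remark 1.** The test functions behind (ii) and (iii) are symmetric in identical particles. The same orders therefore hold for the gap restricted to such functions.

The only result on Kac's model that we use is the following. It is [6, Theorem 1.2] for isotropic scattering, combined with the scaling relation given there.

**Theorem 3** ([6]). *For $\gamma\in[0,2]$ there is $c_\gamma>0$ with the following property. Let $n\ge2$, and equip*
$$\Big\{w\in\mathbb R^{3n}:\ \frac1n\sum_i w_i=\bar w,\ \ \sum_i|w_i-\bar w|^2=e\Big\}$$
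*with its uniform probability measure. Let $P_{ij}$ average over the direction of $w_i-w_j$, at fixed $w_i+w_j$ and $|w_i-w_j|$. Then every square integrable $G$ satisfies*
$$\frac1n\sum_{i<j}\int|w_i-w_j|^\gamma\,|G-P_{ij}G|^2\ \ge\ c_\gamma\,(e/n)^{\gamma/2}\,\mathrm{Var}\,G .$$

In Lemmas 3 and 4 we write an arbitrary rotation as a short product of elementary ones. Deducing spectral gaps from such bounded generation is an idea of Shalom [20], and angles between subgroups are used for the same purpose by Kassabov [16]. The observation that a light and a heavy particle need about $\sqrt{M/m}$ well-chosen collisions to exchange their energy is familiar from Galperin's billiard [10].

### 1.2. Outline

Section 2 expresses the conservation laws and the Dirichlet form in terms of subspaces. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. The Appendix contains three elementary facts on products of rotations.

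For a general list of masses the bounds of Theorems 1 and 2(i) need not match. We do not determine the order of the gap in that generality.

### 1.3. Notation

Constants $C$ depend at most on $\gamma$ unless indicated otherwise, and $\|\cdot\|$ is the $L^2$ norm for the uniform probability measure on the sphere under consideration. For a subspace $W$, we write $x_W$ for the orthogonal projection of $x$ onto $W$, and $O(W)$ for the orthogonal maps that fix $W^\perp$ pointwise. We set $r_Wx=x-2x_W$. The orthogonal complement of $W$ in $X$ is $X\ominus W$. The reduced mass is $\mu_{kl}=m_km_l/(m_k+m_l)$.

## 2. Conserved quantities and structure of the Dirichlet form

Put $x_k=\sqrt{m_k}\,v_k$ and regard $x$ as an element of $\mathbb R^N\otimes\mathbb R^3$. For $u\in\mathbb R^N$ let $x\cdot u=\sum_ku_kx_k\in\mathbb R^3$. For a set $\mathcal A$ of particles define
$$\pi_{\mathcal A}=\sum_{k\in\mathcal A}\sqrt{m_k}\,e_k,\qquad M_{\mathcal A}=\sum_{k\in\mathcal A}m_k,\qquad W_{\mathcal A}=(\mathbb R^{\mathcal A}\cap\pi_{\mathcal A}^\perp)\otimes\mathbb R^3 .$$
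The group $O(W_{\mathcal A})$ moves only the particles of $\mathcal A$ and conserves their momentum and energy. Moreover $|x_{W_{\mathcal A}}|^2$ is twice their kinetic energy in their own center-of-mass frame.

Let $\mathcal N=\{1,\dots,N\}$ and $\pi=\pi_{\mathcal N}$. Then $\mathcal S$ is the sphere of radius $\sqrt D$ in $W_{\mathcal N}$, where $D=3(N-1)$. For a pair,
$$W_{\{k,l\}}=u_{kl}\otimes\mathbb R^3,\qquad u_{kl}=\sqrt{\mu_{kl}}\Big(\frac{e_k}{\sqrt{m_k}}-\frac{e_l}{\sqrt{m_l}}\Big),\qquad x\cdot u_{kl}=\sqrt{\mu_{kl}}\,(v_k-v_l).$$

Fix $F\in L^2(\sigma)$. For a subspace $W\subset W_{\mathcal N}$ let $P_W$ be the average over $O(W)$, and set
$$\mathcal D(W)=\int|x_W|^\gamma\,|F-P_WF|^2\,d\sigma,\qquad E(\mathcal A)=\sum_{\{k,l\}\subset\mathcal A}\mu_{kl}^{-\gamma/2}\,\mathcal D(W_{\{k,l\}}).$$
Then $\mathcal E(F)\ge b_-E(\mathcal N)/N$ and $\mathcal D(W_{\mathcal N})=D^{\gamma/2}\mathrm{Var}_\sigma F$. Hence Theorem 1 follows from
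$$\mathcal D(W_{\mathcal N})\le C\,\frac{m_*}{m_1^\beta}\,N^{-\beta}E(\mathcal N). \tag{2}$$

We often reduce to a smaller sphere. Suppose $W_i\subset X$. To prove $\mathcal D(X)\le\sum_i c_i\mathcal D(W_i)$ we may condition on $x_{X^\perp}$ and $|x_X|$, and both sides are then homogeneous of degree $\gamma$ in $|x_X|$. It therefore suffices to consider functions of mean zero on the unit sphere of $X$, for which $\mathcal D(X)=\|F\|^2$.

Write $\ell(g)=\|F\circ g-F\|$. Then $\ell(gh)\le\ell(g)+\ell(h)$ and $\ell(g^{-1})=\ell(g)$. If $F$ has mean zero on the unit sphere of $X$, then
$$\|F\|\le\sup_{g\in O(X)}\ell(g). \tag{3}$$

**Lemma 1.**

(a) *If $U\subset W$, then $\mathcal D(U)\le\mathcal D(W)$.*

(b) *If $q\circ r_W=-q$ and $|q|\le|x_W|^{\gamma/2}$, then $|\int qF^2|\le2\|F\|\,\mathcal D(W)^{1/2}$.*

(c) *If $0\le w\le|x_W|^\gamma$, then $\int wF^2\le2\mathcal D(W)+2\|P_Ww\|_\infty\|F\|^2$.*

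(d) *Let $g_i\in O(W_i)$ for $i\le n$. Let $\Omega$ be invariant under every $g_i$, and assume $|x_{W_i}|\ge\delta$ outside $\Omega$. Then*
$$\ell(g_1\cdots g_n)\le2n\,\delta^{-\gamma/2}\max_i\mathcal D(W_i)^{1/2}+2\|1_\Omega F\|.$$

*Proof.* For (a), note that $|x_U|\le|x_W|$ and that $1-P_U\le1-P_W$ on each orbit of $O(W)$.

For $g\in O(W)$ we have $F\circ g-F=(F-P_WF)\circ g-(F-P_WF)$. Hence
$$\int|x_W|^\gamma|F\circ g-F|^2\le4\mathcal D(W).$$
This gives (d), by the triangle inequality in $L^2(\Omega^c)$. It also gives (b), because $\int qF^2=\frac12\int q\,(F-F\circ r_W)(F+F\circ r_W)$.

For (c), use $F^2\le2(F-P_WF)^2+2(P_WF)^2$ and $\int w(P_WF)^2=\int(P_Ww)(P_WF)^2$. ∎

We will use the mono-species gap in the following form.

**Lemma 2.** *Let $f_1,\dots,f_n\in\mathbb R^N$ be orthonormal, with $f_i\cdot\pi$ independent of $i$. Let $V=\mathrm{span}\{f_i-f_j\}\otimes\mathbb R^3$. Then*
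$$\mathcal D(V)\le Cn^{-\beta}\sum_{i<j}\mathcal D\big((f_i-f_j)\otimes\mathbb R^3\big).$$

*Proof.* Condition on $x_{V^\perp}$ and $|x_V|$. The vectors $w_i=x\cdot f_i$ are then uniformly distributed on the sphere of Theorem 3, with $e=|x_V|^2$. The operator $P_{ij}$ is the average over $O((f_i-f_j)\otimes\mathbb R^3)$. Apply Theorem 3 and integrate. ∎

## 3. Proof of Theorem 1

We begin with two collisions that share a particle.

**Lemma 3.** *Let $u,u'\in\pi^\perp$ be unit vectors at angle $\varphi\in(0,\pi/3]$, and let $W=u\otimes\mathbb R^3$, $W'=u'\otimes\mathbb R^3$. Then*
$$\mathcal D(W+W')\le C\varphi^{-2}\big(\mathcal D(W)+\mathcal D(W')\big).$$

*Proof.* We work on the unit sphere of $W+W'$ with $F$ of mean zero, and put $\mathcal G=\mathcal D(W)+\mathcal D(W')$. Choose orthonormal coordinates $(z,y)\in\mathbb R^3\times\mathbb R^3$ with $z=x\cdot u$ and
$$z':=x\cdot u'=\cos\varphi\,z+\sin\varphi\,y,\qquad y':=-\sin\varphi\,z+\cos\varphi\,y .$$
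For $\delta\le1/4$ let $\Omega=\{|z\times y|<\delta\}$. Since $z\times y=z'\times y'$, this set is invariant under $r_W$ and $r_{W'}$. Outside it, $|z|\ge\delta$ and $|z'|\ge\delta$.

We first estimate $F$ on $\Omega$. Let $s=|z|^2-|y|^2$ and $t=2z\cdot y$, and define $s',t'$ in the same way. Then
$$s'=s\cos2\varphi+t\sin2\varphi,\qquad t'=-s\sin2\varphi+t\cos2\varphi,$$
and a direct computation gives
$$1-4|z\times y|^2=s^2+t^2=t^2+t'^2+\cot2\varphi\,(st-s't'). \tag{4}$$

The function $1_\Omega st$ is odd under $r_W$ and bounded by $2|z|\le2|z|^{\gamma/2}$, so Lemma 1(b) applies to it. Under $P_W$ the direction of $z$ is uniform, and the probability of $\Omega$ is at most $\delta^2/(|z|^2|y|^2)$. Thus $P_W(1_\Omega t^2)\le4\delta^2$. Since $t^2\le4|z|^\gamma$, Lemma 1(c) applies to $1_\Omega t^2$. The primed terms are treated in the same way with $W'$. Integrating (4) against $1_\Omega F^2$ yields
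$$\|1_\Omega F\|^2\le C\big(\delta^2\|F\|^2+\mathcal G+\varphi^{-1}\|F\|\,\mathcal G^{1/2}\big). \tag{5}$$

Next let $\tau=\varphi^{-1}\delta^{-\gamma/2}\mathcal G^{1/2}+\|1_\Omega F\|$. Lemma 1(d), used with the subsets $\{|z|<\delta\}$ and $\{|z'|<\delta\}$ of $\Omega$, shows that $\ell\le C\tau$ on $O(W)\cup O(W')$.

If $\varphi>\pi/16$, put $W''=W'$. Otherwise choose $j\le C/\varphi$ with $2j\varphi\in[\pi/8,\pi/4]$, and put
$$h=(r_{W'}r_W)^j,\qquad W''=hW.$$
The map $h$ rotates the plane of $u,u'$ by the angle $2j\varphi$. Lemma 1(d), used with $\Omega$, gives $\ell(h)\le C\tau$.

In both cases $W''=u''\otimes\mathbb R^3$, where $u''$ makes an angle in $[\pi/16,\pi/3]$ with $u$, and $\ell\le C\tau$ on $O(W'')$. By Lemma 8(c) and (3),
$$\|F\|\le C\big(\varphi^{-1}\delta^{-\gamma/2}\mathcal G^{1/2}+\|1_\Omega F\|\big).$$
Square this inequality and insert (5). Fixing $\delta$ small and using Young's inequality gives $\|F\|^2\le C\varphi^{-2}\mathcal G$. ∎

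The next lemma joins two Poincaré inequalities. Its constant does not depend on the dimension.

**Lemma 4.** *Let $X=W+W'$ and $Z=W\cap W'$. Assume that for some $\kappa,\eta\in(0,1]$*
$$\dim Z\ge\max\{3,\kappa\dim X\},\qquad |\xi_{W'}|^2\ge\eta|\xi|^2\quad\text{for all }\xi\in X\ominus W .$$
*Then $\mathcal D(X)\le C_\kappa\,\eta^{-1}\big(\mathcal D(W)+\mathcal D(W')\big)$.*

*Proof.* Again $F$ has mean zero on the unit sphere of $X$, and $\mathcal G=\mathcal D(W)+\mathcal D(W')$.

Choose an orthonormal basis $(\xi_j)$ of $X\ominus W$ that diagonalizes the form $|\xi_{W'}|^2$, with eigenvalues $\sin^2\varphi_j\ge\eta$ and $\varphi_j\in(0,\pi/2]$. The vectors $\zeta_j'=(\xi_j)_{W'}/\sin\varphi_j$ are orthonormal and belong to $W'$. When $\varphi_j<\pi/2$ we can write
$$\zeta'_j=\cos\varphi_j\,\zeta_j+\sin\varphi_j\,\xi_j,\qquad \xi_j':=-\sin\varphi_j\,\zeta_j+\cos\varphi_j\,\xi_j .$$
Here the $\zeta_j$ are orthonormal in $W\ominus Z$, and the $\xi_j'$ are orthonormal in $X\ominus W'$. When $\varphi_j=\pi/2$ we have $\zeta_j'=\xi_j$.

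Fix mutually orthogonal subspaces $Z_1,Z_2,Z_3$ of $Z$ of dimension $d=\lfloor\dim Z/3\rfloor\ge\kappa\dim X/5$. Let $\Omega_i=\{|x_{Z_i}|<\delta\}$.

*Estimate on $\Omega_i$.* Let $z_j,y_j,z_j',y_j'$ be the coordinates of $x$ along $\zeta_j,\xi_j,\zeta_j',\xi_j'$. We have
$$y_j^2=z_j'^2+\cot\varphi_j\,(z_j'y_j'-z_jy_j),$$
where the last term is absent if $\varphi_j=\pi/2$. Summing over $j$ gives
$$1\le|x_W|^2+|x_{W'}|^2+q'-q,\qquad q=\sum_j\cot\varphi_j\,z_jy_j,\quad q'=\sum_j\cot\varphi_j\,z'_jy'_j. \tag{6}$$
The function $1_{\Omega_i}q$ is odd under $r_W$ and bounded by $\eta^{-1/2}|x_W|$. The same holds for $q'$ and $W'$.

Let $G$ be a standard Gaussian vector in $W$ and let $0<\rho\le1$. Markov's inequality and the bound $\mathbb P(\chi^2_d<\lambda d)\le(e\lambda)^{d/2}$ give
$$\mathbb P\big(|G_{Z_i}|^2<\rho|G|^2\big)\le\mathbb P\big(|G|^2>\rho^{-1/2}\dim X\big)+\mathbb P\big(|G_{Z_i}|^2<\rho^{1/2}\dim X\big)\le C_\kappa\rho^{1/4}.$$
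Taking $\rho=\min\{1,\delta^2/|x_W|^2\}$, we find $P_W(1_{\Omega_i}|x_W|^2)\le C_\kappa\delta^{1/2}$, and likewise for $W'$. We integrate (6) against $1_{\Omega_i}F^2$ and use Lemma 1(b) and (c):
$$\|1_{\Omega_i}F\|^2\le C_\kappa\big(\delta^{1/2}\|F\|^2+\mathcal G+\eta^{-1/2}\|F\|\,\mathcal G^{1/2}\big). \tag{7}$$

*Generation of $O(X)$.* Split $X$ into at most $C_\kappa$ orthogonal blocks of dimension at most $d$. We take $Z_1,Z_2,Z_3$, further blocks filling $W$, and *outer* blocks spanned by vectors $\xi_j$.

Let $B,B'$ be two blocks. To each of them that is outer, assign its own block $Z_a\notin\{B,B'\}$. At least one block $Z_i$ is then neither assigned nor equal to $B$ or $B'$. We claim that every $g\in O(B\oplus B')$ is a product of at most $C\eta^{-1/2}$ elements of $O(W)\cup O(W')$, each fixing $Z_i$ pointwise.

Suppose $B=\mathrm{span}\{\xi_j:j\in J\}$ is outer, and choose orthonormal vectors $\chi_j$, $j\in J$, in its assigned block. Consider the three-dimensional space spanned by $\chi_j,\zeta_j,\xi_j$. Rotations about the axis $\xi_j$ belong to $O(W)$, and rotations about $\xi'_j$ belong to $O(W')$. These axes form the angle $\varphi_j$. By Lemma 8(b), the quarter turn about $\zeta_j$ that takes $\xi_j$ to $\chi_j$ is a product of at most $C\eta^{-1/2}$ such rotations. If $\varphi_j=\pi/2$, the quarter turn taking $\xi_j$ to $\chi_j$ already belongs to $O(W')$.

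For different $j$ these spaces are orthogonal, so the products can be carried out simultaneously. They are also orthogonal to $Z_i$. Treating $B'$ in the same way, we obtain a product $h$ of the required type with $h(B\oplus B')\subset W\ominus Z_i$. Then $hgh^{-1}$ belongs to $O(W)$ and fixes $Z_i$, which proves the claim.

Outside $\Omega_i$ we have $|x_W|,|x_{W'}|\ge\delta$. Lemma 1(d), Lemma 8(a) and (3) now give
$$\|F\|\le C_\kappa\Big(\eta^{-1/2}\delta^{-\gamma/2}\mathcal G^{1/2}+\max_i\|1_{\Omega_i}F\|\Big).$$
We conclude from (7) by fixing $\delta$ small in terms of $\kappa$. ∎

We now apply these estimates to sets of particles.

**Lemma 5.**

(a) *Let $\mathcal A,\mathcal B,\mathcal C$ be disjoint and $\kappa\in(0,1]$. If $|\mathcal B|\ge\max\{2,\kappa|\mathcal A\cup\mathcal B\cup\mathcal C|\}$ and $M_{\mathcal C}\le M_{\mathcal B}/\kappa$, then*
$$\mathcal D(W_{\mathcal A\cup\mathcal B\cup\mathcal C})\le C_\kappa\big(\mathcal D(W_{\mathcal A\cup\mathcal B})+\mathcal D(W_{\mathcal B\cup\mathcal C})\big).$$

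(b) *If $\mathcal Q$ consists of $r\ge3$ particles with masses $\nu_1\le\dots\le\nu_r$, then*
$$\mathcal D(W_{\mathcal Q})\le C_r\max_{j\le r-2}\frac{\nu_{j+1}}{\nu_j^\beta}\ E(\mathcal Q).$$

*Proof.* (a) The two subspaces intersect in $W_{\mathcal B}$ and span $W_{\mathcal A\cup\mathcal B\cup\mathcal C}$. A vector of the sum that is orthogonal to $W_{\mathcal A\cup\mathcal B}$ has the form $\xi^1+\xi^0$. Here $\xi^1\in W_{\mathcal C}$, while $\xi^0$ gives one velocity to $\mathcal A\cup\mathcal B$ and another to $\mathcal C$.

If $w$ is the difference of these velocities, then $|\xi^0|^2\le M_{\mathcal C}|w|^2$. The projection of $\xi^0$ onto $W_{\mathcal B\cup\mathcal C}$ is orthogonal to $\xi^1$ and has squared norm $\frac{M_{\mathcal B}M_{\mathcal C}}{M_{\mathcal B}+M_{\mathcal C}}|w|^2$. So Lemma 4 applies with $\eta=M_{\mathcal B}/(M_{\mathcal B}+M_{\mathcal C})\ge\kappa/2$.

(b) Number the particles of $\mathcal Q$ by increasing mass. The angle $\varphi$ between $u_{j,j+1}$ and $u_{j,j+2}$ satisfies
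$$\cos^2\varphi=\frac{\nu_{j+1}\nu_{j+2}}{(\nu_j+\nu_{j+1})(\nu_j+\nu_{j+2})}\ge\frac14,\qquad\sin^2\varphi\ge\frac{\nu_j}{2\nu_{j+1}}.$$
Both reduced masses are at most $\nu_j$. Lemma 3 therefore gives
$$\mathcal D(W_{\{j,j+1,j+2\}})\le C\nu_{j+1}\nu_j^{-\beta}E(\mathcal Q).$$
Now apply (a) for $j=r-3,\dots,1$, with $\mathcal A=\{j+3,\dots,r\}$, $\mathcal B=\{j+1,j+2\}$ and $\mathcal C=\{j\}$. ∎

The largest mass $\nu_r$ does not appear in (b). This is essential in the next lemma. For $m\ge m_1$ define
$$K(m)=\max\Big\{\frac m{m_1^\beta},\ \frac{m_*}{m^\beta}\Big\}\ \ge\ m^{\gamma/2}.$$

**Lemma 6.** *Let $m\ge m_1$, and let $\mathcal B$ consist of $n\ge12$ particles with masses in $[m,2m]$. Let $\mathcal C$ be disjoint from $\mathcal B$, with $|\mathcal C|\le n/3$. Then*
$$\mathcal D(W_{\mathcal B\cup\mathcal C})\le CK(m)\,n^{-\beta}E(\mathcal B\cup\mathcal C).$$

*Proof.* By Lemma 5(a) it suffices to treat two cases. In the *light case* all masses in $\mathcal C$ are smaller than $m$, and we put $K_0=m/m_1^\beta$. In the *heavy case* they are all at least $m$, and we put $K_0=m^{\gamma/2}$.

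Partition $\mathcal B$ into $p=\lfloor n/3\rfloor$ sets $\mathcal B_i$ of three to five particles. Add at most one particle of $\mathcal C$ to each, so as to obtain a partition $(\mathcal Q_i)$ of $\mathcal B\cup\mathcal C$. For $i\ne j$, Lemma 5(b) gives
$$\mathcal D(W_{\mathcal Q_i})\le CK_0E(\mathcal Q_i),\qquad\mathcal D(W_{\mathcal B_i\cup\mathcal B_j})\le CK_0E(\mathcal B_i\cup\mathcal B_j). \tag{8}$$
By Lemma 1(a), the second bound also holds for the subspace $W_{\mathcal B_i}\oplus W_{\mathcal B_j}$. We join this subspace to $W_{\mathcal Q_i}$ and then to $W_{\mathcal Q_j}$, using Lemma 4 with $\eta=1$:
$$\mathcal D(W_{\mathcal Q_i}\oplus W_{\mathcal Q_j})\le CK_0E(\mathcal Q_i\cup\mathcal Q_j). \tag{9}$$
Set $R=K_0\,n^{-\beta}\sum_{i<j}E(\mathcal Q_i\cup\mathcal Q_j)$.

*Motion inside the clusters.* Let $T=\bigoplus_iW_{\mathcal Q_i}$. Choose orthonormal bases of the spaces $\mathbb R^{\mathcal Q_i}\cap\pi^\perp$, and list all their elements as $f_1,\dots,f_P$, where $2p\le P\le5p$. For signs $\epsilon_\alpha=\pm1$, apply Lemma 2 to the vectors $\epsilon_\alpha f_\alpha$. By (9) and Lemma 1(a),
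$$\mathcal D(T_\epsilon)\le CR,\qquad T_\epsilon:=T\ominus\Big(\sum_\alpha\epsilon_\alpha f_\alpha\Big)\otimes\mathbb R^3 .$$
Take first all signs equal, and then signs with $|\sum_\alpha\epsilon_\alpha|\le1$. Lemma 4 applies to these two subspaces with $\eta=1/2$, and gives $\mathcal D(T)\le CR$.

*An auxiliary mono-species gas.* Choose orthonormal vectors $t_i,t_i'\in\mathbb R^{\mathcal B_i}\cap\pi^\perp$, and define
$$s_i=\frac{\sqrt{2m}}{M_{\mathcal B_i}}\,\pi_{\mathcal B_i}+\Big(1-\frac{2m}{M_{\mathcal B_i}}\Big)^{1/2}t_i',\qquad f_i^\pm=\frac{s_i\pm t_i}{\sqrt2}.$$
The $2p$ vectors $f_i^\pm$ are orthonormal, and $f_i^\pm\cdot\pi=\sqrt m$ for every $i$. Let $V$ be the subspace associated with them in Lemma 2. Each difference of two of them, tensored with $\mathbb R^3$, lies in some $W_{\mathcal B_i\cup\mathcal B_j}$. Hence (8) gives $\mathcal D(V)\le CR$. Moreover $V\cap T$ contains every $t_i\otimes\mathbb R^3$, so its dimension is at least $3p$.

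*Mean velocities of the clusters.* Write $M_i=M_{\mathcal Q_i}$. A vector $\xi\in W_{\mathcal B\cup\mathcal C}\ominus T$ gives a common velocity $w_i$ to the particles of $\mathcal Q_i$:
$$\xi=\sum_i\pi_{\mathcal Q_i}\otimes w_i,\qquad\sum_iM_iw_i=0,\qquad|\xi|^2=\sum_iM_i|w_i|^2 .$$
The vector $\psi=(2m)^{-1/2}\sum_is_i\otimes M_iw_i$ belongs to $V$ and satisfies
$$\langle\psi,\xi\rangle=|\xi|^2,\qquad|\psi|^2=\frac1{2m}\sum_iM_i^2|w_i|^2 .$$
In particular $|\xi_V|\ge|\xi|^2/|\psi|$, and $T+V=W_{\mathcal B\cup\mathcal C}$.

In the light case $M_i\le11m$, so Lemma 4 applies with $\eta=2/11$.

In the heavy case $M_i\le10m+m_*$ unless $\mathcal Q_i$ contains particle $N$. For that cluster, the relation $M_iw_i=-\sum_{j\ne i}M_jw_j$ and the Cauchy–Schwarz inequality give
$$M_i^2|w_i|^2\le\min\Big\{M_i,\sum_{j\ne i}M_j\Big\}|\xi|^2\le(10m+m_*)|\xi|^2 .$$
So Lemma 4 applies with $\eta=m/(10m+m_*)$.

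In both cases $K_0/\eta\le CK(m)$, and we obtain
$$\mathcal D(W_{\mathcal B\cup\mathcal C})\le CK(m)\,n^{-\beta}\Big(E(\mathcal B\cup\mathcal C)+p\sum_iE(\mathcal Q_i)\Big).$$
The left side does not depend on the partition. Average over all permutations of $\mathcal B$. Two given particles lie in the same cluster with probability at most $5/n$, so the average of $p\sum_iE(\mathcal Q_i)$ is at most $2E(\mathcal B\cup\mathcal C)$. ∎

We next remove the restrictions on $n$ and $|\mathcal C|$, at a polynomial cost.

**Lemma 7.** *There is $a=a(\gamma)>0$ such that, if $m\ge m_1$ and $n\ge1$ particles have masses in $[m,2m]$, then*
$$\mathcal D(W_{\mathcal N})\le C\,(N/n)^a\,K(m)\,N^{-\beta}E(\mathcal N).$$

*Proof.* Let $\mathcal B$ be the set of these particles, and define
$$g(s)=\max\{\mathcal D(W_{\mathcal B\cup\mathcal C}):\ \mathcal C\cap\mathcal B=\emptyset,\ |\mathcal C|\le s\},\qquad s_0=\max\{n/3,12\}.$$
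We claim that
$$g(s_0)\le CK(m)\,n^{-\beta}E(\mathcal N). \tag{10}$$
For $n\ge36$ this is Lemma 6.

For $n<36$ the set $\mathcal Q=\mathcal B\cup\mathcal C$ has bounded size. If $|\mathcal Q|\le2$, the claim follows from the definition of $E$ and from $K(m)\ge m^{\gamma/2}$. Otherwise we use Lemma 5(b). For $j\le r-2$, either $\nu_{j+1}\le2m$, or else $\nu_j\ge m$ and $\nu_{j+1}\le m_{N-1}\le m_*$. In both cases $\nu_{j+1}/\nu_j^\beta\le2K(m)$, which proves (10).

Now let $|\mathcal C|=s>s_0$. Let $\mathcal C_0$ consist of the $\lceil s/3\rceil$ heaviest particles of $\mathcal C$, and divide the others as evenly as possible into $\mathcal C_1$ and $\mathcal C_2$. Then $M_{\mathcal C_2}\le M_{\mathcal C_0}$ and $|\mathcal C_0\cup\mathcal C_i|\le4s/5$. Lemma 5(a), applied to $\mathcal C_1$, $\mathcal B\cup\mathcal C_0$, $\mathcal C_2$ with $\kappa=1/3$, shows that
$$g(s)\le C\max\{g(4s/5),g(s_0)\}.$$
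After $O(1+\log(N/n))$ iterations we get $g(N)\le C(N/n)^{C}g(s_0)$. Together with (10) this proves the lemma. ∎

It remains to choose $m$. Let $J=\lfloor\log_2(m_*/m_1)\rfloor$. For $0\le j\le J$ let $n_j$ be the number of masses in $[2^jm_1,2^{j+1}m_1)$, and let $d_j=\min\{j,J-j\}$. Then
$$K(2^jm_1)\le\frac{m_*}{m_1^\beta}\max\{2^{j-J},2^{-\beta j}\}\le\frac{m_*}{m_1^\beta}\,2^{-\beta d_j}.$$
Since $m_{N-1}\le m_*$, we have $\sum_jn_j\ge N/2$. Since $\beta>0$, the sum $\sum_j2^{-\beta d_j/a}$ is bounded by a constant depending only on $\gamma$. Hence some $j$ satisfies
$$n_j\ge C^{-1}N\,2^{-\beta d_j/a}.$$
For this $j$ we have $(N/n_j)^aK(2^jm_1)\le Cm_*/m_1^\beta$. Lemma 7 now gives (2), and Theorem 1 is proved. ∎

## 4. Sharp dependence on the masses

This section contains the proof of Theorem 2. The upper bounds come from two test functions, which measure the exchange of energy and of momentum.

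We use two facts. For every unit vector $u\in\pi^\perp$, the even moments of $|x\cdot u|$ under $\sigma$ are bounded by those of a standard Gaussian vector in $\mathbb R^3$. Also, a collision between $k$ and $l$ changes $x$ by $u_{kl}\otimes(z'-z)$, where
$$z=x\cdot u_{kl},\qquad|z'-z|^2=2|z|^2(1-\cos\vartheta).$$

*Proof of (i).* Fix $1\le j\le N-2$. Let $\mathcal H=\{j+1,\dots,N\}$ and $F=|x_{W_{\mathcal H}}|^2$. Only collisions with $k\le j<l$ change $F$.

For such a pair, let $w$ be the projection of $u_{kl}$ onto $\mathbb R^{\mathcal H}\cap\pi^\perp$, and let $y=x\cdot w/|w|$. Then $|w|^2\le\mu_{kl}/m_l\le m_k/m_l\le1$, and
$$|F(v^{kl,\omega})-F(v)|^2=\big|2|w|\,y\cdot(z'-z)+|w|^2|z'-z|^2\big|^2\le C\,\frac{m_k}{m_l}\,(1-\cos\vartheta)\,|z|^2\big(|y|^2+|z|^2\big).$$
Since $|v_k-v_l|^\gamma=\mu_{kl}^{-\gamma/2}|z|^\gamma$ and $\mu_{kl}\ge m_k/2$, it follows that
$$\mathcal E(F)\le\frac{Cb_+}N\sum_{k\le j<l}\frac{m_k^\beta}{m_l}\le Cb_+\,\frac{j(N-j)}N\,\frac{m_j^\beta}{m_{j+1}}.$$
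The variable $F/D$ has the Beta distribution with parameters $3(N-j-1)/2$ and $3j/2$. Therefore
$$\mathrm{Var}_\sigma F=\frac{18\,j(N-j-1)}{D+2}\ge\frac{3j(N-j)}N,$$
which gives the first bound.

For the second bound let $F$ be one component of $x_N$, and put $M'=\sum_{k<N}m_k$. Then $\mathrm{Var}_\sigma F=M'/(M'+m_N)$. A collision between $k$ and $N$ changes $F$ by at most $(m_k/m_N)^{1/2}|z'-z|$, so $\mathcal E(F)\le Cb_+m_{N-1}^\beta/m_N$. We conclude because $(M'+m_N)/(M'm_N)\le2/m_*$.

*Proof of (ii).* We have $m_*=M$ if $N_2\ge2$, and $m_*=\min\{M,N_1m\}$ if $N_2=1$. Theorem 1 gives both lower bounds. The upper bounds are the first estimate in (i) with $j=N_1$, and the second estimate in (i), respectively.

*Proof of (iii).* The upper bound follows from (i), with $j$ at the boundary between two consecutive species.

For the lower bound let $\mathcal S_a$ be the set of particles of mass $M_a$, and let $\Lambda=\min_aM_a^\beta/M_{a+1}$. By the reduction in Section 2, inequality (2) applies to the subsystem $\mathcal S_a\cup\mathcal S_{a+1}$. It gives
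$$\mathcal D(W_{\mathcal S_a\cup\mathcal S_{a+1}})\le C_\theta\,\Lambda^{-1}N^{-\beta}E(\mathcal N).$$
For $a=S-2,\dots,1$, apply Lemma 5(a) with $\kappa=\theta$ and
$$\mathcal A=\bigcup_{b>a+1}\mathcal S_b,\qquad\mathcal B=\mathcal S_{a+1},\qquad\mathcal C=\mathcal S_a .$$
Its hypotheses hold because $|\mathcal B|\ge\max\{2,\theta N\}$ and $M_{\mathcal C}\le NM_a\le M_{\mathcal B}/\theta$. There are fewer than $1/\theta$ steps, so
$$\mathcal D(W_{\mathcal N})\le C_\theta\Lambda^{-1}N^{-\beta}E(\mathcal N).$$
This is the bound $\Delta_N\ge c_\theta b_-\Lambda$, and Theorem 2 is proved. ∎

## 5. Appendix

Part (a) below is a block form of the QR factorization. Part (b) is a weak form of a theorem of Lowenthal [17].

**Lemma 8.**

(a) *If $X=B_1\oplus\dots\oplus B_L$ is an orthogonal decomposition with $L\ge2$, then every element of $O(X)$ is a product of at most $L^2$ elements of the groups $O(B_i\oplus B_j)$.*

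(b) *Let $a,b,c$ be unit vectors in $\mathbb R^3$, with $c\perp a$ and with angle $\varphi\in(0,\pi/2]$ between $a$ and $b$. Every rotation about $c$ is a product of at most $C/\varphi$ rotations about $a$ and $b$.*

(c) *Let $W=u\otimes\mathbb R^3$ and $W''=u''\otimes\mathbb R^3$, where the unit vectors $u,u''$ form an angle $\alpha\in[\pi/16,\pi/3]$. Every element of $O(W+W'')$ is a product of at most $C$ elements of $O(W)\cup O(W'')$, with $C$ absolute.*

*Proof.* (a) Let $g\in O(X)$. The projection of $gB_1$ onto $B_1\oplus B_j$ has dimension at most $\dim B_1$, so some element of $O(B_1\oplus B_j)$ maps it into $B_1$. Doing this successively for $j=2,\dots,L$ brings $gB_1$ back to $B_1$. After one more factor in $O(B_1)$, the resulting map fixes $B_1$ pointwise. Repeat with the remaining blocks.

(b) Consider a point of the unit sphere at distance $t\le\pi/2$ from $a$. Rotate it about $a$ onto the great circle through $a$ and $b$, on the side opposite to $b$. A half turn about $b$ then takes it to distance at least $\min\{t+2\varphi,\pi/2\}$ from $a$. By continuity, a suitable rotation about $b$ achieves exactly that distance.

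Iterating, and ending with a rotation about $a$, we find a product $h$ of at most $C/\varphi$ rotations with $ha=c$. Conjugation by $h$ turns rotations about $a$ into rotations about $c$.

(c) Use coordinates $(z,y)\in\mathbb R^3\times\mathbb R^3$ with $W=\{y=0\}$. Every element of $O(6)$ is a product of at most six reflections $\rho_\xi:x\mapsto x-2\langle x,\xi\rangle\xi$, so it suffices to treat these.

Let $\xi_0\in W$ be a unit vector. Its orbit under $O(W'')$ is connected and contains $r_{W''}\xi_0$. On this orbit $|y|$ therefore takes every value between $0$ and $\sin2\alpha\ge\sin(\pi/8)$. Simultaneous rotations of $z$ and $y$ normalize both groups, so by varying $\xi_0$ we can prescribe the direction of $y$. We can then prescribe the direction of $z$ by an element of $O(W)$.

Thus every unit vector $\xi$ at angle at most $\pi/8$ from $W$ equals $g\xi_0$, with $\xi_0\in W$ and $g$ a product of two generators. Hence $\rho_\xi=g\rho_{\xi_0}g^{-1}$ is a product of five generators.

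For a general unit vector $\xi$, let $\xi_0$ be a nearest unit vector in $W$, and let $\chi$ be the unit bisector of $\xi_0$ and $\xi$. Then $\rho_\xi=\rho_\chi\rho_{\xi_0}\rho_\chi$, and the angle from $\chi$ to $W$ is at most half the angle from $\xi$ to $W$. Two applications of this identity reduce the problem to the previous case. ∎
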